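\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\Hdg}{\operatorname{Hdg}}
\newcommand{\ctop}{c^{\mathrm{top}}}

\begin{document}
\title[Thom classes and Hodge loci]{Thom classes, the Fourier transform, and Hodge loci}
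\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garcia used superconnections to construct theta series of closed forms on arithmetic quotients of period domains. He proved that their cohomology classes are holomorphic Siegel modular forms whose Fourier coefficients are given by Hodge loci and a Todd class. We deduce this theorem, in every genus and every cohomological degree, from the Thom isomorphism and Poisson summation. The forms in question belong to a de Rham complex on which the Fourier transform acts. The cohomology of this complex is generated by a Thom class, so the action is by a scalar, which can be computed on a single fibre.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of the main theorem of Garcia \cite{Garcia}, which extends to period domains the modularity theorem of Kudla and Millson \cite{KM1,KM3}. In those works modularity comes from identities satisfied by a carefully chosen differential form. We show that the one identity that is needed holds, up to an exact form, for every closed form with suitable decay. We begin with the two statements.

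\subsection{Theta series on quotients of period domains}
Let $(V,Q)$ be an indefinite rational quadratic space of dimension $m$ and signature $(m_+,m_-)$. Let $\D^+$ be a component of a period domain of Hodge structures of even weight $w$ on $V$, polarized by $Q$. Let $L\subset V$ be an even lattice and $\Gamma$ a torsion-free group of isometries of $L$, as in \S\ref{sec:period}, and put $X=\Gamma\backslash\D^+$.

Write $\cF$ for the Hodge bundle $\cF^{w/2+1}$. A tuple $v\in V_\R^r$ defines a section of $(\cF^\vee)^r$ which vanishes where all the $v_i$ have type $(w/2,w/2)$. Quillen's construction attaches to this section a closed form $\varphi^0(v)$ on $\D^+$. For $\mu\in(L^\vee/L)^r$ and $\tau=x+iy$ in the Siegel half space $\mathfrak H_r$, Garcia's theta series is
\begin{equation}\label{eq:theta}
\theta_\mu(\tau)=\sum_{v\in\mu+L^r}q^{T(v)}\varphi^0(vy^{1/2}),\qquad T(v)=\tfrac12\big(Q(v_i,v_j)\big)_{i,j},\quad q^T=e^{2\pi i\tr(T\tau)}.
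\end{equation}
Let $\Hdg(T,\mu)$ be the class of the cycle in $X$ along which a tuple $v\in\mu+L^r$ with $T(v)=T$ consists of Hodge classes.

\begin{theorem}[{Garcia \cite[Theorems 1.2, 5.2 and 5.4]{Garcia}}]\label{thm:main}
For every $r\ge1$, the vector of classes $([\theta_\mu])_\mu$ is a holomorphic Siegel modular form of weight $m/2$ for the Weil representation of $L$, with coefficients in $H^{2*}(X)$. Moreover,
\begin{equation}\label{eq:main}
[\theta_\mu(\tau)]=\Td(\cF^\vee)^{-r}\cup\sum_{T\ge0}\Hdg(T,\mu)\cup\ctop(\cF^\vee)^{r-\rk T}\,q^T.
\end{equation}
\end{theorem}

\subsection{The Fourier transform of a closed form}
The forms $\varphi^0(v)$ are the restrictions to the slices $\{v\}\times\D^+$ of one closed form on $V_\R^r\times\D^+$. The following result shows that this accounts for their behaviour under the Fourier transform. Put $Q[v]=\sum_iQ(v_i,v_i)$.

\begin{theorem}\label{thm:intro_fourier}
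Let $\alpha$ be any closed $\Gamma$-invariant form on $V_\R^r\times\D^+$ such that $e^{-\pi Q}\alpha$ is Schwartz along $V_\R^r$. Let $\psi(v)$ be the restriction of $e^{-\pi Q}\alpha$ to $\{v\}\times\D^+$. Then the Fourier transform of $\psi$ in $v$ satisfies
\[
\widehat\psi=i^{\,rm_-}\psi+d\nu,
\]
where $\nu$ is a $\Gamma$-invariant form on $\D^+$ with values in the Schwartz space of $V_\R^r$.
\end{theorem}

Indeed, the Fourier transform extends to an endomorphism of the complex of all invariant forms with this decay. The cohomology of the complex is generated over $H^*(X)$ by the Thom class of the bundle of negative subspaces. A Thom class is recognized by its integral over a fibre, and the integral of its transform follows from the self-duality of the Gaussian.

The Thom isomorphism also lets us replace $\varphi^0$ by a form supported near the Hodge locus, which gives \eqref{eq:main}. We prove this expansion first, since it shows that $[\theta_\mu]$ is holomorphic. The transformation law under $\tau\mapsto-\tau^{-1}$ then has to be checked only for $\tau=iy$, where it is Poisson summation.

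\subsection{Relation with earlier work}
Garcia proves Theorem~\ref{thm:main} in three steps. A transgression computation in the infinitesimal Weil representation gives the weight. The double transgression formula of Bismut, Gillet and Soul\'e \cite{BGS} gives holomorphy. Bismut's theorem on superconnection currents \cite{Bismut} gives the Fourier coefficients. Garcia also notes that modularity of the series of Hodge loci can be derived from \cite{KM3}. That route rests on the explicit Kudla--Millson form, its behaviour under the Lie algebra of the symplectic group, and its Thom property. Branchereau \cite{Branchereau} explained the last of these by identifying the form with the explicit Thom form of Mathai and Quillen \cite{MQ}. See \cite{GT} for a survey and \cite{GGI} for a recent application of these forms.

None of these results is used below. Our topological input is the textbook material listed in the appendix. The superconnection form enters only through its closedness, its naturality, its Gaussian decay and its restriction to the zero section.

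Several of our ingredients have a history. The complex of \S\ref{sec:thom} is Witten's deformation \cite{Witten} of the de Rham complex by $Q$. Proposition~\ref{prop:thom} is a variant of the Thom isomorphism for rapidly decreasing forms in \cite{MQ}, and Farber and Shustin \cite[Theorem 3]{FS} prove an analogue for forms of polynomial growth. Lemma~\ref{lem:todd} is known from \cite{MQ}; we prove it by the classical method for comparing Thom classes \cite[\S2]{AS}. Bismut and Cheeger \cite{BC} apply Poisson summation to explicit Thom forms, and Zharkov \cite{Zharkov} treats indefinite theta functions as cocycles that are modular in cohomology. Our contribution is Theorem~\ref{thm:intro_fourier}, with its proof from the uniqueness of the Thom class, and the resulting proof of Theorem~\ref{thm:main}.

The lowest weight property \cite[Theorem 1.1]{Garcia} is not needed, but we recover it in Remark~\ref{rem:weight}. We do not treat two complements to the main theorem in \cite{Garcia}: the pointwise comparison with the Kudla--Millson form and the remark on Bott--Chern cohomology.

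\subsection{Notation}
\begin{itemize}
\item $A^*(M)$ and $H^*(M)$ denote smooth forms and cohomology with complex coefficients. Pullbacks from the base of a bundle are left implicit.
\item $e(x)=e^{2\pi ix}$.
\item $\langle v,v'\rangle=\sum_iQ(v_i,v_i')$ for $v,v'\in V_\R^r$. The group $GL_r(\R)$ acts on $V_\R^r$ on the right.
\end{itemize}

\section{Period domains and superconnection forms}\label{sec:period}

This section recalls the objects of \cite{Garcia}: the sections $s_v$ (\S\ref{ss:sections}), their zero loci (\S\ref{ss:loci}) and the forms $\varphi^0(v)$ (\S\ref{ss:kappa}). Besides $(V,Q)$ and $r\ge 1$, the following data are fixed:
\begin{itemize}
\item the period domain $\D$ of Hodge structures on $V$ of even weight $w$, polarized by $Q$, with given Hodge numbers and $h^{w/2,w/2}\neq0$, and a component $\D^+$ of $\D$;
\item an even lattice $L\subset V$, with dual lattice $L^\vee$;
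\item a torsion-free subgroup $\Gamma$ of the identity component of $G=O(V_\R,Q)$ that preserves $L$ and acts trivially on $L^\vee/L$.
\end{itemize}
The neat groups $\Gamma_L$ of \cite[\S5]{Garcia} are examples. The group $\Gamma$ acts freely and properly on $\D^+$, so $X=\Gamma\backslash\D^+$ is a complex manifold.

\subsection{The sections $s_v$}\label{ss:sections}
For $z\in\D$, the Weil operator $C_z$ acts on $V_z^{p,w-p}$ by $(-1)^{p-w/2}$. Its real eigenspaces give an orthogonal splitting $V_\R=V_z^+\oplus V_z^-$, and the Hodge norm $|v|_z^2=Q(C_zv,v)$ is positive definite. We orient $V_z^-$ by identifying it with the complex space $\bigoplus V_z^{p,w-p}$, where $p-w/2$ is odd and positive. Put $V_z^0=V_\R\cap V_z^{w/2,w/2}\subset V_z^+$.

For $v\in V_\R$, the functional $Q(\cdot,v)$ restricts to a holomorphic section $s_v$ of $\cF^\vee$. The map $v\mapsto s_v(z)$ has kernel $V_z^0$. Counting dimensions, it identifies $(V_z^0)^\perp$ with $\cF_z^\vee$. We use it to transport the Hodge norm to $\cF^\vee$, and give $\cF$ the dual metric. Thus $|s_v(z)|^2=2Q(C_zv',\overline{v'})$, where $v'$ is the component of $v$ in $\cF_z$. This is the quantity $h_z(s_v)$ of \cite[\S2.4 and \S4.1]{Garcia}.

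For $r$-tuples we obtain a map of real vector bundles over $X$,
\[
\sigma:\cW=\Gamma\backslash(V_\R^r\times\D^+)\longrightarrow E=(\cF^\vee)^r,\qquad\sigma(v,z)=s_v(z)=(s_{v_1}(z),\dots,s_{v_r}(z)),
\]
and a splitting $\cW=\cW_+\oplus\cW_-$. Write $v_\pm$ and $v_0$ for the projections of $v$ to $(V_z^\pm)^r$ and $(V_z^0)^r$. From $Q[v]=|v_+|^2-|v_-|^2$ and $|\sigma v|^2=|v_+-v_0|^2+|v_-|^2$ we get
\begin{equation}\label{eq:norms}
Q[v]+|\sigma v|^2=|v_0|^2+2|v_+-v_0|^2,\qquad |v|^2\le Q[v]+2|\sigma v|^2.
\end{equation}

\subsection{Hodge loci}\label{ss:loci}
Let $\D_v^+\subset\D^+$ be the zero locus of $s_v$. If $z\in\D_v^+$, then the span $U$ of the $v_i$ lies in $V_z^0$. In that case $U$ is positive definite, so $T(v)\ge0$ and $\rk T(v)=\dim U$.

\begin{lemma}\label{lem:transverse}
If $v_1,\dots,v_k\in V_\R$ are linearly independent, then the section $s_v$ of $(\cF^\vee)^k$ is transverse to the zero section.
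\end{lemma}

\begin{proof}
Let $z\in\D_v^+$. Any element of $(\cF_z^\vee)^k$ is $s_{v'}(z)$ for some $v_i'\in(V_z^0)^\perp\subset U^\perp$. The map $U\to U^\perp$ sending $v_i$ to $v'_i$, together with minus its adjoint, defines an element $\xi$ of the Lie algebra of $G$. Since $g\cdot s_v(g^{-1}z)=s_{gv}(z)$ for $g\in G$, the derivative of $s_v$ along the curve $\exp(-t\xi)z$ at $t=0$ is $s_{v'}(z)$.
\end{proof}

\subsection{The superconnection form}\label{ss:kappa}
Let $B\to M$ be a hermitian vector bundle with a unitary connection $\nabla$. A vector $b\in B$ acts on $\wedge B^\vee$ by the contraction $\iota_b$. Hence the pullback of $\wedge B^\vee$ to the total space of $B$ carries the superconnection
\[
\mathbb A=\nabla+i\sqrt{2\pi}\,(\iota_b+\iota_b^*).
\]
Let $\kappa_B\in A^{2*}(B)$ be the supertrace $\tr_s(e^{\mathbb A^2})$, with its component of degree $2p$ multiplied by $(i/2\pi)^p$. It is closed, because $d\tr_s(e^{\mathbb A^2})=\tr_s[\mathbb A,e^{\mathbb A^2}]=0$; see \cite{Quillen}. The curvature $\mathbb A^2$ is the scalar $-2\pi|b|^2$ plus terms of positive form degree that are polynomial in $b$. Therefore
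\begin{equation}\label{eq:gauss}
\kappa_B=e^{-2\pi|b|^2}\cdot(\text{a form whose coefficients are polynomial in }b).
\end{equation}

\begin{definition}
Give $E$ its Chern connection. For $v\in V_\R^r$, put $\varphi^0(v)=s_v^*\kappa_E\in A^{2*}(\D^+)$.
\end{definition}

The pullback of $\mathbb A$ by $s_v$ is the superconnection $\nabla_v$ of \cite[\S2.5]{Garcia}. We have built in the powers of $i/2\pi$, which are indicated there by a star. So \eqref{eq:theta} is the series $\theta(\tau;\mu+L^r)^*$ of \cite[\S5]{Garcia}, with the action of $\omega(g_\tau)$ written out.

\section{Thom forms and the Fourier transform}\label{sec:thom}

We first extend the Thom isomorphism to a complex of forms with Gaussian weight (\S\ref{ss:complex}). We then apply it twice: to find the class of $\kappa_B$ (\S\ref{ss:todd}), and to prove Theorem~\ref{thm:intro_fourier} (\S\ref{ss:fourier}). The labels (A1)--(A4) refer to the appendix.

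\subsection{The complex $\cC(B)$}\label{ss:complex}
Let $B=B_+\oplus B_-$ be an orthogonal sum of Euclidean vector bundles over a manifold $M$, with $B_-$ oriented of even rank $n$. Put $Q[v]=|v_+|^2-|v_-|^2$. A form on $B$ is \emph{Schwartz} if, in local trivializations, its coefficients and all their derivatives are $O((1+|v|)^{-N})$ for every $N$, locally uniformly on $M$.

\begin{definition}
Let $\cC(B)$ be the space of forms $\alpha$ on $B$ such that $e^{-\pi Q}\alpha$ is Schwartz. Write $\alpha\sim\alpha'$ if $\alpha-\alpha'\in d\,\cC(B)$. Let $I(\alpha)\in A^*(M)$ be the integral of $\alpha|_{B_-}$ along the fibres of $B_-$.
\end{definition}

The space $\cC(B)$ is stable under $d$ and under multiplication by $A^*(M)$. The map $I$ lowers degrees by $n$, and commutes with $d$ by Stokes' theorem. Pullback by the projection $B\to B_-$ maps $\cC(B_-)$ into $\cC(B)$. In particular a Thom form $u$ on $B_-$, which for us always has compact vertical support, defines an element of $\cC(B)$.

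\begin{proposition}\label{prop:thom}
Every closed $\alpha\in\cC(B)$ satisfies $\alpha\sim I(\alpha)\wedge u$.
\end{proposition}

\begin{proof}
We contract $B_+$ and then cut off along $B_-$. Coefficients are taken in orthonormal frames of $B_\pm$. The letter $P$ stands for a polynomial and $f$ for a Schwartz function.

Let $h_t(v)=tv_++v_-$ and let $R$ be the Euler vector field of $B_+$. Cartan's formula gives
\[
\alpha-h_0^*\alpha=d\int_0^1t^{-1}h_t^*(\iota_R\alpha)\,dt.
\]
The factor $t^{-1}$ cancels because $R$ is linear in $v_+$. After multiplication by $e^{-\pi Q}$, the coefficients of the integrand, and all their derivatives, are finite sums of terms
\[
P(t,v)\,e^{-\pi(1-t^2)|v_+|^2}f(h_tv).
\]
Since $(1-t^2)|v_+|^2+|h_tv|^2=|v|^2$, these decrease rapidly in $v$, uniformly for $0\le t\le1$. Thus $\alpha\sim h_0^*\alpha$, and we may assume that $B=B_-$.

Now let $h_t(v)=tv$ and let $R$ be the Euler vector field of $B$. On the region $|v|>1$ put
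\[
\beta=-\int_1^\infty t^{-1}h_t^*(\iota_R\alpha)\,dt.
\]
This time the terms are $P(t,v)e^{-\pi(t^2-1)|v|^2}f(tv)$, which are $O((t|v|)^{-N})$ for every $N$. So $e^{-\pi Q}\beta$ decreases rapidly with all its derivatives. Likewise $h_t^*\alpha\to0$ as $t\to\infty$, so $d\beta=\alpha$ on this region. Let $\chi$ be a smooth function of $|v|$ equal to $0$ for $|v|\le2$ and to $1$ for $|v|\ge3$. Then $\chi\beta\in\cC(B)$, and $\alpha'=\alpha-d(\chi\beta)$ has compact vertical support. By (A1) we have $\alpha\sim\alpha'\sim I(\alpha')\wedge u$. Finally, $I(\alpha)-I(\alpha')=dI(\chi\beta)$ is exact.
\end{proof}

\subsection{The class of the superconnection form}\label{ss:todd}
When $B$ is a hermitian bundle as in \S\ref{ss:kappa}, we take $B_+=0$ and $B_-=B$. Then $\kappa_B\in\cC(B)$ by \eqref{eq:gauss}. We use the same symbol for a characteristic class and for a closed form representing it.

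\begin{lemma}\label{lem:todd}
We have $\kappa_B\sim\Td(B)^{-1}\wedge u$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:thom}, $\kappa_B\sim I(\kappa_B)\wedge u$, so we must find the class $K(B)=[I(\kappa_B)]$. Its formation commutes with pullback. It does not depend on the metric and connection, since two choices can be joined over $M\times\R$. By (A4), $K$ is a power series in the Chern classes $c_1,\dots,c_k$, where $k=\rk B$.

Restrict to the zero section, where $\mathbb A$ is the ordinary connection on $\wedge B^\vee$. If $\xi_1,\dots,\xi_k$ are the Chern roots of $B$, then (A2) gives
\[
K(B)\,c_k(B)=\sum_p(-1)^p\operatorname{ch}(\wedge^pB^\vee)=\prod_j(1-e^{-\xi_j})=\Td(B)^{-1}c_k(B).
\]
This holds for every $B$ of rank $k$, hence in the integral domain $\C[[c_1,\dots,c_k]]$, where we can cancel $c_k$.
\end{proof}

\subsection{The Fourier transform}\label{ss:fourier}
We now take $B=\cW$, so that $n=rm_-$. Choose linear coordinates $x_j$ on $V_\R^r$ in which $Q=\sum_j\epsilon_jx_j^2$ with $\epsilon_j=\pm1$. Using Lebesgue measure in these coordinates, put
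\[
\widehat f(v)=\int_{V_\R^r}f(v')\,e(\langle v,v'\rangle)\,dv'.
\]
Locally on $X$, an element of $\cC(\cW)$ is a sum of terms $e^{\pi Q}f\,dx_J\wedge\eta$, where $f(v,z)$ is Schwartz, $dx_J$ is a product of $|J|$ of the $dx_j$, and $\eta$ is a form on $X$. Define
\[
\Phi(e^{\pi Q}f\,dx_J\wedge\eta)=i^{|J|}\,e^{\pi Q}\widehat f\,dx_J\wedge\eta.
\]
This rule commutes with all isometries of $V_\R^r$. It is therefore independent of the coordinates and defines an endomorphism $\Phi$ of $\cC(\cW)$, which preserves degrees and is $A^*(X)$-linear.

\begin{theorem}\label{thm:fourier}
Every closed $\alpha\in\cC(\cW)$ satisfies $\Phi\alpha\sim i^n\alpha$.
\end{theorem}

\begin{proof}
Put $D_j=\partial/\partial x_j+2\pi\epsilon_jx_j$, and let $d_z$ be the differential along $\D^+$. Then
\[
d(e^{\pi Q}f)=e^{\pi Q}\Big(d_zf+\sum_jD_jf\,dx_j\Big),\qquad i\,\widehat{D_jf}=D_j\widehat f.
\]
Hence $\Phi$ commutes with $d$. By Proposition~\ref{prop:thom} and $A^*(X)$-linearity, it is enough to treat the case where $\alpha$ is a Thom form $u$ of $\cW_-$. By the same proposition applied to $\Phi u$, it is enough to show that $I(\Phi u)=i^n$.

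As $\Phi u$ has degree $n$, the form $I(\Phi u)$ is a function. Its value at $z$ depends only on the restriction of $u$ to the fibre $\cW_z$. Write this restriction as
\[
e^{-\pi|v_-|^2}f(v_-)\,dv_-=e^{\pi Q}\cdot e^{-\pi|v_+|^2}f(v_-)\,dv_-,
\]
where $dv_-$ is the volume form of $(V_z^-)^r$ and $f$ has compact support. The Gaussian in $v_+$ is its own Fourier transform, so $\Phi u$ restricts to $i^ne^{-\pi|v_-|^2}\widehat f(v_-)\,dv_-$. The Gaussian in $v_-$ is also its own transform, so
\[
I(\Phi u)(z)=i^n\int e^{-\pi|v_-|^2}\widehat f(v_-)\,dv_-=i^n\int e^{-\pi|v_-|^2}f(v_-)\,dv_-=i^nI(u)(z)=i^n.\qedhere
\]
\end{proof}

For $\alpha\in\cC(\cW)$, let $\alpha(v)$ be its pullback to $\{v\}\times\D^+$. This keeps only the terms with $J=\emptyset$. Thus
\begin{equation}\label{eq:slice}
\psi(v)=e^{-\pi Q[v]}\alpha(v)\quad\text{has Fourier transform}\quad\widehat\psi(v)=e^{-\pi Q[v]}(\Phi\alpha)(v),
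\end{equation}
and Theorem~\ref{thm:intro_fourier} follows.

\section{Hodge loci and Siegel modular forms}

After attaching a theta series to every element of $\cC(\cW)$ (\S\ref{ss:theta}) and relating Thom forms to Hodge loci (\S\ref{ss:cycles}), we prove the two assertions of Theorem~\ref{thm:main} (\S\ref{ss:expansion}--\S\ref{ss:modularity}).

\subsection{Theta series}\label{ss:theta}
For $\alpha\in\cC(\cW)$ put
\[
\theta_\mu(\tau;\alpha)=\sum_{v\in\mu+L^r}q^{T(v)}\alpha(vy^{1/2}).
\]
Since $|q^{T(v)}|=e^{-\pi Q[vy^{1/2}]}$ and $e^{-\pi Q}\alpha$ is Schwartz, the series and its derivatives along $\D^+$ converge absolutely and locally uniformly. The sum is $\Gamma$-invariant. Hence $\theta_\mu(\tau;\cdot)$ is an $A^*(X)$-linear map of complexes $\cC(\cW)\to A^*(X)$.

Pullback by $\sigma$ maps $\cC(E)$ into $\cC(\cW)$. Indeed, if $\beta$ is a Schwartz form on $E$, then by \eqref{eq:norms}
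\[
e^{-\pi Q}\sigma^*(e^{-\pi|b|^2}\beta)=e^{-\pi|v_0|^2-2\pi|v_+-v_0|^2}\sigma^*\beta,
\]
which is Schwartz in the fibre variables $(v_0,\sigma v)$. In particular the series \eqref{eq:theta} converges to the closed form $\theta_\mu(\tau)=\theta_\mu(\tau;\sigma^*\kappa_E)$. If $u$ is a Thom form on $E$, Lemma~\ref{lem:todd} gives
\begin{equation}\label{eq:replace}
[\theta_\mu(\tau)]=\Td(\cF^\vee)^{-r}\cup[\theta_\mu(\tau;\sigma^*u)].
\end{equation}

\subsection{Special cycles}\label{ss:cycles}
Let $v\in(L^\vee)^r$, with stabilizer $\Gamma_v$ in $\Gamma$. The section $s_v$ induces a map
\[
s_v:\Gamma_v\backslash\D^+\longrightarrow E
\]
to the total space of $E$ over $X$. This map is proper. To see this, fix a compact set $K\subset\D^+$ and $c>0$. By \eqref{eq:norms}, only finitely many $v'\in(L^\vee)^r$ with $Q[v']=Q[v]$ satisfy $|s_{v'}|\le c$ somewhere on $K$. Taking $v'=\gamma^{-1}v$, we see that finitely many translates $\gamma K$ cover the preimage of the disc bundle of radius $c$ over the image of $K$.

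It follows that $Z(v)=\Gamma_v\backslash\D_v^+$ maps properly to $X$. The same finiteness shows that the sum of cycles defining
\[
\Hdg(T,\mu)=\sum_{v\in\Gamma\backslash(\mu+L^r),\ T(v)=T}[Z(v)]\ \in H^{2*}(X)
\]
is locally finite. Here and below we identify $H^*(X)$ with the dual of $H^*_c(X)$ by Poincar\'e duality.

\begin{proposition}\label{prop:orbit}
Suppose that the entries of $v\in(L^\vee)^r$ span a space of dimension $k$. Let $u$ be a Thom form on $E$, let $a\in GL_r(\R)$, and let $\eta$ be a closed form on $X$ with compact support. Then
\[
\int_X\Big(\sum_{v'\in\Gamma v}s_{v'a}^*u\Big)\wedge\eta=\int_{Z(v)}\ctop(\cF^\vee)^{r-k}\wedge\eta.
\]
\end{proposition}

\begin{proof}
The matrix $a$ acts on $E$ by a complex linear automorphism, so $a^*u$ is again a Thom form. The left side unfolds to
\[
\int_{\Gamma_v\backslash\D^+}s_v^*(a^*u\wedge\eta).
\]
Since $s_v$ is proper, (A1) and Stokes' theorem show that this depends neither on $u$ nor on $a$. Choose $a$ so that $va=(\tilde v,0)$, where $\tilde v$ is a linearly independent $k$-tuple. Choose $u=u'\wedge u''$, a product of Thom forms on $(\cF^\vee)^k$ and $(\cF^\vee)^{r-k}$. By (A2),
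\[
s_{va}^*u=s_{\tilde v}^*u'\wedge\ctop(\cF^\vee)^{r-k}.
\]
The holomorphic map $s_{\tilde v}$ is proper, has zero locus $Z(v)$, and is transverse to the zero section by Lemma~\ref{lem:transverse}. Now apply (A3).
\end{proof}

\subsection{The Fourier expansion}\label{ss:expansion}

\begin{theorem}\label{thm:expansion}
The expansion \eqref{eq:main} holds. After pairing with any class in $H^*_c(X)$, it converges absolutely and locally uniformly on $\mathfrak H_r$. In particular $[\theta_\mu(\tau)]$ is holomorphic.
\end{theorem}

\begin{proof}
Let $\eta$ be closed with compact support. Group the absolutely convergent series $\theta_\mu(\tau;\sigma^*u)$ into $\Gamma$-orbits and apply Proposition~\ref{prop:orbit} with $a=y^{1/2}$. An orbit contributes only if $Z(v)$ is non-empty, and then $T(v)\ge0$ and $k=\rk T(v)$ by \S\ref{ss:loci}. Therefore
\[
\int_X\theta_\mu(\tau;\sigma^*u)\wedge\eta=\sum_{T\ge0}q^T\int_X\Hdg(T,\mu)\cup\ctop(\cF^\vee)^{r-\rk T}\cup[\eta],
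\]
with absolute convergence for every $\tau$. The convergence is locally uniform, because $|q^T|\le e^{-2\pi\delta\tr T}$ when $T\ge0$ and $y\ge\delta\cdot1_r$. The theorem follows from \eqref{eq:replace}.
\end{proof}

\subsection{Modularity}\label{ss:modularity}
The group $Mp_{2r}(\mathbb Z)$ consists of the pairs $(\gamma,j)$, where $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in Sp_{2r}(\mathbb Z)$ and $j(\tau)$ is a holomorphic square root of $\det(c\tau+d)$. It is generated by the central element $(1,-1)$ and the elements
\[
n(b)=\left(\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right),1\right)\quad(b\in\operatorname{Sym}_r(\mathbb Z)),\qquad S=\left(\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right),j_S\right),
\]
where $j_S(iy)=e(r/8)\det(y)^{1/2}$. The Weil representation $\rho$ on vectors $(f_\mu)$ indexed by $(L^\vee/L)^r$, denoted by $\rho_L^\vee$ in \cite{Garcia}, is given by $\rho(1,-1)=(-1)^m$ and
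\[
(\rho(n(b))f)_\mu=e(\tr(bT(\mu)))f_\mu,\qquad(\rho(S)f)_\mu=\frac{e(r(m_--m_+)/8)}{|L^\vee/L|^{r/2}}\sum_{\mu'}e(-\langle\mu,\mu'\rangle)f_{\mu'};
\]
see \cite{Weil}, and \cite{Borcherds} for this notation when $r=1$. Let $M_{m/2}(\rho)$ be the finite-dimensional space of holomorphic vector-valued functions on $\mathfrak H_r$ that satisfy
\begin{equation}\label{eq:law}
f(\gamma\tau)=j(\tau)^m\rho(\gamma,j)f(\tau),\qquad(\gamma,j)\in Mp_{2r}(\mathbb Z),
\end{equation}
and whose Fourier expansions involve only $T\ge0$.

\begin{theorem}\label{thm:modularity}
The vector $([\theta_\mu])_\mu$ lies in $M_{m/2}(\rho)\otimes H^{2*}(X)$.
\end{theorem}

\begin{proof}
In view of Theorem~\ref{thm:expansion}, only \eqref{eq:law} remains, and we check it on generators. It is trivial for $(1,-1)$. For $n(b)$ it follows from \eqref{eq:theta}, since $L$ is even. For $S$, both sides are holomorphic, so it suffices to take $\tau=iy$.

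Let $\alpha=\sigma^*\kappa_E$ and let $\psi$ be as in \eqref{eq:slice}. Then $\theta_\mu(iy^{-1})$ is the sum over $\mu+L^r$ of the Schwartz function $\psi(vy^{-1/2})$, whose Fourier transform is $\det(y)^{m/2}\widehat\psi(vy^{1/2})$. The lattice $L^r$ has covolume $|L^\vee/L|^{r/2}$, so Poisson summation and \eqref{eq:slice} give
\[
\theta_\mu(iy^{-1})=\frac{\det(y)^{m/2}}{|L^\vee/L|^{r/2}}\sum_{\mu'}e(-\langle\mu,\mu'\rangle)\,\theta_{\mu'}(iy;\Phi\alpha).
\]
By Theorem~\ref{thm:fourier}, $[\theta_{\mu'}(iy;\Phi\alpha)]=i^{\,rm_-}[\theta_{\mu'}(iy)]$. This proves \eqref{eq:law}, because
\[
i^{\,rm_-}\det(y)^{m/2}=j_S(iy)^m\,e(r(m_--m_+)/8).\qedhere
\]
\end{proof}

The proof of Theorem~\ref{thm:main} is complete.

\begin{remark}\label{rem:weight}
Closedness on $V_\R\times\D$ also gives \cite[Theorem 1.1]{Garcia}. Take $r=1$ and expand the $G$-invariant Schwartz form $e^{-\pi Q}\sigma^*\kappa_E$ by degree in the $dx_j$:
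\[
e^{-\pi Q}\sigma^*\kappa_E=\varphi+\sum_jdx_j\wedge\varphi_j+\cdots,\qquad\varphi(v)=e^{-\pi Q[v]}\varphi^0(v).
\]
The coefficient of $dx_j$ in the equation $d\sigma^*\kappa_E=0$ reads $D_j\varphi=d_z\varphi_j$. Put $D_j'=-\partial/\partial x_j+2\pi\epsilon_jx_j$. In the Weil representation of $\mathfrak{sl}_2$, the weight operator is $H=\frac m2+\frac1{4\pi}\sum_j\epsilon_jD_j'D_j$ and the lowering operator is $X_-=\frac1{8\pi}\sum_j\epsilon_jD_j^2$. Hence
\[
\Big(H-\frac m2\Big)\varphi=d_z\Big(\frac1{4\pi}\sum_j\epsilon_jD_j'\varphi_j\Big),\qquad X_-\varphi=d_z\Big(\frac1{8\pi}\sum_j\epsilon_jD_j\varphi_j\Big).
\]
Both primitives are Schwartz. They are $G$-invariant because the sums over $j$ are contractions with $Q$.
\end{remark}

\appendix
\section{Thom forms}

We state the standard facts used above. They can be found in \cite[\S\S6, 12, 20 and 23]{BT}.

Let $B\to M$ be an oriented real vector bundle of even rank $n$, and identify $M$ with the zero section. A form on $B$ has \emph{compact vertical support} if its support is proper over $M$. Write $I$ for integration along the fibres. A \emph{Thom form} is a closed $n$-form $u$ with compact vertical support and $I(u)=1$. Thom forms exist, with support in any given neighbourhood of $M$.

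\begin{enumerate}[label=(A\arabic*)]
\item (Thom isomorphism.) If $\alpha$ is closed with compact vertical support, then $\alpha-I(\alpha)\wedge u$ has a primitive with compact vertical support. In particular, so does the difference of two Thom forms.

\item The product of Thom forms on $B'$ and $B''$ is a Thom form on $B'\oplus B''$. The restriction $u|_M$ represents the Euler class of $B$. For a complex bundle this is the top Chern class $\ctop(B)$.

\item Let $Y$ be an oriented manifold and $f:Y\to B$ a proper smooth map transverse to $M$. Give $Z=f^{-1}(M)$ the induced orientation, which is the complex one if the data are holomorphic. Then, for every closed form $\eta$ on $M$ with compact support,
\[
\int_Yf^*(u\wedge\eta)=\int_Zf^*\eta.
\]
Indeed, the left side does not depend on $u$, by (A1). As $f$ is proper, we can shrink the support of $u$ until $f^*u$ is supported in a tubular neighbourhood of $Z$. By transversality, $f^*u$ is then a Thom form for the normal bundle of $Z$, and such a form is Poincar\'e dual to $Z$.

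\item A rule that assigns a class in $H^*(M)$ to each complex bundle of rank $k$ over each manifold $M$, compatibly with isomorphisms and pullback, is given by a unique power series in the Chern classes $c_1,\dots,c_k$.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{AS} M.~F. Atiyah and I.~M. Singer, \emph{The index of elliptic operators. III}, Ann. of Math. (2) \textbf{87} (1968), 546--604.

\bibitem{Bismut} J.-M. Bismut, \emph{Superconnection currents and complex immersions}, Invent. Math. \textbf{99} (1990), 59--113.

\bibitem{BC} J.-M. Bismut and J.~Cheeger, \emph{Transgressed Euler classes of $SL(2n,\mathbb Z)$ vector bundles, adiabatic limits of eta invariants and special values of $L$-functions}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{25} (1992), 335--391.

\bibitem{BGS} J.-M. Bismut, H.~Gillet and C.~Soul\'e, \emph{Analytic torsion and holomorphic determinant bundles. I}, Comm. Math. Phys. \textbf{115} (1988), 49--78.

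\bibitem{Borcherds} R.~E. Borcherds, \emph{Automorphic forms with singularities on Grassmannians}, Invent. Math. \textbf{132} (1998), 491--562.

\bibitem{BT} R.~Bott and L.~W. Tu, \emph{Differential forms in algebraic topology}, Graduate Texts in Mathematics, vol.~82, Springer, 1982.

\bibitem{Branchereau} R.~Branchereau, \emph{The Kudla--Millson form via the Mathai--Quillen formalism}, Canad. J. Math. \textbf{76} (2024); arXiv:2211.10341.

\bibitem{FS} M.~Farber and E.~Shustin, \emph{Witten deformation and polynomial differential forms}, arXiv:math/9803136.

\bibitem{Garcia} L.~E. Garcia, \emph{Superconnections, theta series, and period domains}, Adv. Math. \textbf{329} (2018), 555--589. Numbering as in arXiv:1604.03897.

\bibitem{GGI} L.~Garc\'ia, F.~Greer and A.~Iribar L\'opez, \emph{Symplectic Noether--Lefschetz modularity}, arXiv:2611.37860.

\bibitem{GT} F.~Greer and S.~Tayou, \emph{Modularity of special cycles on Shimura varieties: a survey}, arXiv:2603.01251.

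\bibitem{KM1} S.~S. Kudla and J.~J. Millson, \emph{The theta correspondence and harmonic forms. I}, Math. Ann. \textbf{274} (1986), 353--378.

\bibitem{KM3} S.~S. Kudla and J.~J. Millson, \emph{Intersection numbers of cycles on locally symmetric spaces and Fourier coefficients of holomorphic modular forms in several complex variables}, Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{71} (1990), 121--172.

\bibitem{MQ} V.~Mathai and D.~Quillen, \emph{Superconnections, Thom classes, and equivariant differential forms}, Topology \textbf{25} (1986), 85--110.

\bibitem{Quillen} D.~Quillen, \emph{Superconnections and the Chern character}, Topology \textbf{24} (1985), 89--95.

\bibitem{Weil} A.~Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

\bibitem{Witten} E.~Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

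\bibitem{Zharkov} I.~Zharkov, \emph{Theta-functions for indefinite polarizations}, arXiv:math/0011112.

\end{thebibliography}

\end{document}
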